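\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cO}{\mathcal{O}}

\title{Externally interpretable fsg groups in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a model of an NIP theory $T$. We show that a group interpretable, or even hyperdefinable, in the theory of the Shelah expansion $M^{\Sh}$ is fsg if and only if it is a quotient of an fsg group hyperdefinable in $T$. This extends a theorem of Chernikov on groups definable in $M^{\Sh}$. The group need not itself be isomorphic to a hyperdefinable one, which answers a question of Chernikov, and parameters from outside $M$ may be needed. For definable and type-definable groups in the home sorts, we remove the imaginaries and the extra parameters from his theorem.
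\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Groups with \emph{finitely satisfiable generics}, or \emph{fsg} groups, were introduced by Hrushovski, Peterzil and Pillay \cite{HPP}. They include the stable groups, and the definably compact groups of real closed and $p$-adically closed fields \cite{HPP,OP,Joh}. Under NIP they are characterized by the existence of a generically stable translation-invariant measure \cite{HPS}.

The \emph{Shelah expansion} $M^{\Sh}$ of a structure $M$ names all \emph{externally definable} sets, that is, all traces on $M$ of sets definable in elementary extensions. If $M$ is NIP then so is $M^{\Sh}$ \cite{She,CS}, and an fsg group definable in $M$ stays fsg in $M^{\Sh}$ \cite{CPS}. Chernikov \cite[Theorem 5.14]{Che} proved a converse: each fsg group \emph{definable} in $M^{\Sh}$ is definably isomorphic to a group interpretable in $M$. For type-definable groups he obtained a hyperdefinable copy over a larger model \cite[Remark 5.21]{Che}.

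These results do not apply to quotients by externally definable equivalence relations, and that is where new groups appear. Residue fields of externally definable valuations are quotients of this kind. Walsberg \cite{Wal} found an NIP structure which interprets no infinite group, although its Shelah expansion interprets the real field. Chernikov asked whether, for sufficiently saturated $M$, an fsg group \emph{interpretable} in $M^{\Sh}$ must be isomorphic to a group hyperdefinable in $M$ \cite[Question 5.23]{Che}.

We determine what these groups are. Let $T$ be NIP, $M\models T$ and $T'=\Th(M^{\Sh})$. Groups are evaluated in a monster model $\U$ of $T'$, and small sets of parameters from $\U$ are allowed.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $G$ be a group interpretable in $M^{\Sh}$, or more generally hyperdefinable in $T'$. Then $G$ is fsg if and only if there are an fsg group $K$ hyperdefinable in $T$ and a surjective homomorphism $K\to G$ type-definable in $T'$.
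\end{theorem*}

For hyperdefinable groups we take the characterization by measures as the definition of fsg (Definition \ref{def:fsg}). Any two groups $K$ as in the theorem have a common quotient of the same kind, and $G$ is a direct limit of such quotients (Corollary \ref{cor:unique}). The theorem holds for every expansion of $M$ by externally definable sets. For example, in a monster model of the theory of real closed valued fields, every interpretable fsg group is a quotient of an fsg group hyperdefinable in the pure field.

For groups in the home sorts the construction gives a sharper form of both of Chernikov's results. In particular $M^{\eq}$ is not needed, which answers \cite[Question 5.17]{Che}.

\begin{theorem*}[Theorem \ref{thm:real}]
Every fsg group definable in $M^{\Sh}$ is definably isomorphic to a group definable in $M$. Every fsg group of finite real tuples which is type-definable over $M$ in $T'$ is definably isomorphic to one which is type-definable over $M$ in $T$.
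\end{theorem*}

For interpretable groups none of these improvements is possible. Walsberg's example shows that $K$ cannot be taken interpretable in $T$ (see \cite[Remark 5.22]{Che}). We show that the kernel and the new parameters are also unavoidable. Part (1) below answers \cite[Question 5.23]{Che} negatively.

\begin{theorem*}[Theorems \ref{thm:padic} and \ref{thm:params}]\leavevmode
\begin{enumerate}
\item If $M$ is an $\aleph_0$-saturated $p$-adically closed field, then $M^{\Sh}$ interprets an fsg group $G$ such that $G(M)$ is not isomorphic, even abstractly, to a hyperdefinable group of any sufficiently saturated structure.
\item There is a countable NIP theory $T$ such that, for every $\aleph_0$-saturated $M\models T$, some fsg group interpretable in $M^{\Sh}$ admits no map $K\to G$ as in Theorem \ref{thm:main} with both $K$ and the map defined over $M$.
\end{enumerate}
\end{theorem*}

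Like the proof in \cite{Che}, our proof of Theorem \ref{thm:main} begins by applying honest definitions to the graph of multiplication. In the home sorts this produces a partial function, to which a group chunk theorem applies (see \cite{HR,Che,OG}). On a quotient it produces only a relation between representatives. The possible values of a product need not be equivalent in any sense visible to $T$, and the ambiguity can grow with each multiplication, much as in the coarse groups of \cite{LV}. We deal with this in two steps. First we replace measure-preserving maps by relations satisfying Hall's marriage condition. This condition is type-definable and closed under composition, so it gives a multi-valued group law which is type-definable in $T$ and defined everywhere. Then a variant of the Baldwin--Saxl argument \cite{BS} absorbs all of the ambiguity into one type-definable normal subgroup, without leaving the kernel of the map to $G$.

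Section \ref{sec:prelim} fixes the setting. Section \ref{sec:fsg} treats hyperdefinable fsg groups and the marriage condition, and Section \ref{sec:kernels} treats multi-valued group laws. The positive results are proved in Section \ref{sec:main} and the examples are given in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $T$ is a complete NIP $L$-theory and $M\models T$. We fix an expansion $M^+$ of $M$ by externally definable relations, in a language $L'$; the main case is $M^+=M^{\Sh}$. Let $T'=\Th(M^+)$ and let $\U\succ M^+$ be a monster model. Its $L$-reduct serves as a monster model of $T$. Tuples are real and of small, possibly infinite, length unless stated otherwise.

``$L$-definable'' allows parameters from $\U$, and ``$L(M)$-definable'' restricts them to $M$. An $L$-type-definable set is an intersection of a small family of $L$-definable sets. The same conventions apply to $L'$. Statements in Sections \ref{sec:prelim} and \ref{sec:fsg} that name no language hold in any NIP theory. By saturation, projections of type-definable sets are type-definable. For a binary relation $S$, the image of a set $W$ is denoted $S[W]$.

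A \emph{hyperdefinable group} is a group $K=Y/F$, where the set $Y$, the equivalence relation $F$ and the preimage in $Y^3$ of the graph of multiplication are type-definable. We write $[y]$ for the class of $y$. A subset of $K$, or a map between such groups, is \emph{type-definable} if its preimage (for a map, that of its graph) is type-definable.

\subsection{Shelah expansion and honest definitions}

\begin{fact}[\cite{She}, {\cite[Section 1]{CS}}]\label{fact:honest}
Every set definable in $M^{\Sh}$ is externally definable, and $M^{\Sh}$ is NIP. For each externally definable $X\subseteq M^x$ there is $\theta(x,z)\in L$ such that every finite $A\subseteq X$ satisfies $A\subseteq\theta(M,c)\subseteq X$ for some $c\in M^z$.
\end{fact}

In particular $T'$ is NIP. We use the fact in the following form.

\begin{lemma}\label{lem:honest}\leavevmode
\begin{enumerate}
\item For every $\psi(x,y)\in L'$ there is $\theta(x,z)\in L$ such that, for every $b$ and every small $A\subseteq\psi(\U,b)$, some $c$ satisfies $A\subseteq\theta(\U,c)\subseteq\psi(\U,b)$.
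\item Every small subset of an $L'$-type-definable set $X$ is contained in an $L$-type-definable subset of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Fact \ref{fact:honest} to the set of pairs defined by $\psi(x,y)$. For finite sets of a given size its conclusion is a sentence of $T'$. By saturation it holds in $\U$ for small sets. Applying it to $A\times\{b\}$ gives (1). For (2), apply (1) to each formula defining $X$ and intersect.
\end{proof}

\subsection{Generically stable measures}
A \emph{measure} is a finitely additive probability measure $\nu$ on the definable subsets of some $\U^x$. For type-definable $W$ put
\[\nu(W)=\inf\{\nu(Z):Z\supseteq W\text{ definable}\}.\]
By compactness, the infimum can be taken over the finite conjunctions from any partial type defining $W$. So it is unchanged when $\nu$ is extended to a larger language, and $\nu(W\cap Y)=\nu(W)$ whenever $Y$ is type-definable and $\nu(Y)=1$.

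Write $\Av(\bar a)$ for the average of the point masses at the entries of a finite sequence $\bar a$. We call $\bar a$ an \emph{$\varepsilon$-approximation} of $\nu$ for $\varphi(x,y)$ if $\Av(\bar a)$ and $\nu$ differ by at most $\varepsilon$ on every instance $\varphi(x,b)$. The measure $\nu$ is \emph{generically stable} if it has $\varepsilon$-approximations for all formulas and all $\varepsilon>0$. Under NIP this is equivalent to the other usual definitions \cite[Theorem 3.2]{HPS}. Finitely many formulas can be coded by one, so they can be approximated simultaneously. Generic stability passes to reducts and to definable pushforwards.

\begin{fact}[{\cite[Theorem 3.2 and Proposition 3.3]{HPS}}]\label{fact:gs}
Let $\nu$ be generically stable.
\begin{enumerate}
\item If $X$ is type-definable and $\nu(X)=1$, the approximations can be chosen in $X$.
\item The measure $\nu$ is invariant over some small model. If it is invariant over a small model $M_1$, then no other $M_1$-invariant measure agrees with it on all $M_1$-definable sets.
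\end{enumerate}
\end{fact}

For (1), the cited theorem gives a definable set of positive $\nu^{\otimes n}$-measure consisting of $\varepsilon$-approximations, and this set meets $X^n$. We call a small $X_0\subseteq X$ a \emph{supporting set} for $\nu$ if it contains $\varepsilon$-approximations for all formulas and all $\varepsilon>0$. Every type-definable set containing $X_0$ then has measure $1$.

\begin{fact}[VC theorem, see {\cite[Chapter 6]{Sim}}]\label{fact:vc}
For every finite set $\Delta$ of formulas and every $\varepsilon>0$ there is $n$ such that each finitely supported measure has an $\varepsilon$-approximation for $\Delta$ of length $n$, with entries in its support.
\end{fact}

\section{Hyperdefinable fsg groups and balanced relations}\label{sec:fsg}

\subsection{Hyperdefinable fsg groups}

\begin{definition}\label{def:fsg}
A hyperdefinable group $K=Y/F$ is \emph{fsg} if there is a generically stable measure $\nu$ with $\nu(Y)=1$ which is \emph{$K$-invariant}, meaning that $\nu(gW)=\nu(W)$ for all $g\in K$ and all type-definable $W\subseteq K$. Here subsets of $K$ are identified with their preimages in $Y$.
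\end{definition}

To compare different presentations of a group we need to lift measures. The proof codes a measure by its approximations, as in \cite[Section 3.4]{Che}.

\begin{lemma}\label{lem:lift}
Let $S(y,x)$ be type-definable, with projection $Y$ to the first coordinate. Every generically stable $\nu$ with $\nu(Y)=1$ is the first marginal of a generically stable $\lambda$ with $\lambda(S)=1$.
\end{lemma}
\begin{proof}
For each non-empty finite set $\Delta$ of formulas $\varphi(yx,z)$, let $n_\Delta$ be given by Fact \ref{fact:vc} for $\varepsilon=1/|\Delta|$. We look for $\bar s_\Delta\in S^{n_\Delta}$ such that:
\begin{itemize}
\item if $\Delta\subseteq\Delta'$, then $\bar s_\Delta$ is a $2/|\Delta|$-approximation of $\Av(\bar s_{\Delta'})$ for $\Delta$;
\item the first coordinates of $\bar s_\Delta$ form a $2/|\Delta|$-approximation of $\nu$ for the formulas of $\Delta$ not involving $x$.
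\end{itemize}
Since $\nu$ has approximations, these conditions form a small partial type. To satisfy finitely many of them, take a sufficiently good approximation of $\nu$ in $Y$, lift it to a sequence $\bar s$ in $S$, and apply Fact \ref{fact:vc} to $\Av(\bar s)$. So the type is realized. The limit $\lambda=\lim_\Delta\Av(\bar s_\Delta)$ exists, is approximated by the $\bar s_\Delta$, and is as required.
\end{proof}

\begin{corollary}\label{cor:quot}
If $h:K\to G$ is a type-definable surjective homomorphism of hyperdefinable groups and $K$ is fsg, then $G$ is fsg.
\end{corollary}
\begin{proof}
Lift a measure $\nu$ witnessing fsg for $K$ to the relation $h([y])=[x]$, and let $\nu'$ be the second marginal. Then $\nu'(W)=\nu(h^{-1}W)$ for all type-definable $W\subseteq G$. So $\nu'$ is $G$-invariant.
\end{proof}

\begin{remark}
A (type-)definable group in an NIP theory is fsg in the usual sense exactly when it carries a left-invariant generically stable measure (\cite[Section 4]{HPS}, \cite[Section 2.5]{Che}). By Corollary \ref{cor:quot}, applied with imaginary sorts added, Definition \ref{def:fsg} therefore agrees with the usual notion for interpretable groups, and for type-definable groups in imaginary sorts.
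\end{remark}

\subsection{Balanced relations}
Fix a generically stable measure $\nu$ on $\U^x$. The following is the condition in the theorems of Hall and Strassen \cite{Str}.

\begin{definition}
A set $S\subseteq\U^x\times\U^x$ is \emph{balanced} if $\nu(Z)+\nu(Z')\le1$ for all definable $Z,Z'$ such that $Z\times Z'$ is disjoint from $S$.
\end{definition}

A balanced set is non-empty, and its converse and its supersets are balanced.

\begin{lemma}\label{lem:bal}\leavevmode
\begin{enumerate}
\item A type-definable $S$ is balanced if and only if $\nu(S[W])\ge\nu(W)$ for all type-definable $W$.
\item Compositions of balanced type-definable relations are balanced. If $S$ is such a relation, and $Y$ is type-definable with $\nu(Y)=1$, then $S\cap Y^2$ is balanced.
\item Let $K=Y/F$ be a hyperdefinable group with $\nu(Y)=1$. Then $\nu$ is $K$-invariant if and only if $\{(x,y)\in Y^2:[y]=g[x]\}$ is balanced for every $g\in K$.
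\item If $S(t,x,y)$ is type-definable, then so is the set of $a$ for which the fibre $S_a$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $S$ is balanced and $Z'\supseteq S[W]$ is definable. By compactness some definable $Z\supseteq W$ has $S[Z]\subseteq Z'$. Then $Z\times(\U^x\setminus Z')$ misses $S$, so $\nu(W)\le\nu(Z)\le\nu(Z')$. Conversely, if $Z\times Z'$ misses $S$, then $\nu(Z)\le\nu(S[Z])\le1-\nu(Z')$.

(2) The first assertion follows from (1). For the second, compose $S$ on both sides with the diagonal of $Y$, which is balanced by (1).

(3) The relation sends $W$ to the preimage of $g\overline W$, where $\overline W$ is the image of $W\cap Y$ in $K$. Since $\nu(\overline W)\ge\nu(W)$, invariance implies the condition in (1). Conversely, that condition gives $\nu(gW)\ge\nu(W)$ for type-definable $W\subseteq K$, and we can apply it to $g^{-1}$ as well.

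(4) By compactness, $S_a$ is balanced if and only if $\gamma(a,x,y)$ is balanced for each finite conjunction $\gamma$ from the type defining $S$. Given formulas $\varphi(x,z),\varphi'(y,z)$ and $k\ge1$, fix $1/k$-approximations $\bar c,\bar c'$ of $\nu$ for them. Consider the following statement about $a$: for all $b$, if $\varphi(x,b)\wedge\varphi'(y,b)\wedge\gamma(a,x,y)$ has no solution, then
\[\Av(\bar c)(\varphi(x,b))+\Av(\bar c')(\varphi'(y,b))\le1+2/k.\]
This is a formula. These formulas, for all $\gamma,\varphi,\varphi',k$, together say that $S_a$ is balanced.
\end{proof}

The next proposition is what allows us to apply honest definitions.

\begin{proposition}\label{prop:small}
Every balanced type-definable relation $S$ has a small balanced subset.
\end{proposition}
\begin{proof}
Choose a small model $M_1$ over which $\nu$ is invariant and $S$ is defined. Take it saturated enough that every $M_1$-definable set meeting $S$ also meets $S(M_1)$.

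Let $\mathcal Z$ be a finite partition of $\U^x$ into $M_1$-definable sets. Form a bipartite graph on two copies of $\mathcal Z$, joining $Z$ to $Z'$ when $Z\times Z'$ meets $S$. Since $S$ is balanced, the neighbours of any set of vertices have total measure at least that of the set. By the weighted marriage theorem, there are non-negative weights on the edges whose sum at each vertex $Z$ is $\nu(Z)$. Put the weight of $(Z,Z')$ at a point of $S(M_1)\cap(Z\times Z')$. This gives a finitely supported measure $\lambda_{\mathcal Z}$ on $S(M_1)$, both of whose marginals agree with $\nu$ on $\mathcal Z$.

Order the partitions by refinement, and let $\lambda$ be a cluster point of the net $(\lambda_{\mathcal Z})$ in the compact space of measures. It vanishes on every definable set missing $S(M_1)$. Its marginals are thus finitely satisfiable in $M_1$, hence $M_1$-invariant, and they agree with $\nu$ over $M_1$. By Fact \ref{fact:gs}(2) both equal $\nu$. So for any definable $Z,Z'$ such that $Z\times Z'$ misses $S(M_1)$,
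\[\nu(Z)+\nu(Z')\le1+\lambda(Z\times Z')=1.\qedhere\]
\end{proof}

\subsection{Transfer between $T$ and $T'$}
For $M^+=M^{\Sh}$, part (1) below is contained in \cite[Lemma 3.8 and Theorem 3.9]{Che}. We give a short proof in our setting.

\begin{lemma}\label{lem:transfer}\leavevmode
\begin{enumerate}
\item A generically stable measure $\nu$ of $T$ has a unique extension to the $L'$-definable sets. The extension is generically stable, and every $L'$-definable set has an $L$-definable subset of the same measure.
\item A group hyperdefinable in $T$ is fsg in $T$ if and only if it is fsg in $T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $X_0$ be a supporting set and let $Z=\psi(\U,b)$ be $L'$-definable. Lemma \ref{lem:honest}, applied to $Z$ and its complement, gives $L$-definable sets $Z^-\subseteq Z\subseteq Z^+$ with the same trace on $X_0$. Hence $\nu(Z^-)=\nu(Z^+)$. So the inner and outer measures of $Z$ agree, and their common value defines the unique extension. The set $Z^-$ is an instance of a formula $\theta$ depending only on $\psi$. An $\varepsilon$-approximation for $\theta$ taken from $X_0$ is therefore one for $\psi$.

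(2) By (1), being balanced has the same meaning in both languages. Apply Lemma \ref{lem:bal}(3).
\end{proof}

\section{Multi-valued group laws}\label{sec:kernels}

\begin{definition}\label{def:law}
Let $G$ be a group hyperdefinable in $T'$. A \emph{multi-valued law} for $G$ consists of $L$-type-definable sets $P$ and $m\subseteq P^3$, and an $L'$-type-definable map $\pi:P\to G$, such that:
\begin{itemize}
\item for all $u,v\in P$ there is $w$ with $m(u,v,w)$;
\item $m(u,v,w)$ implies $\pi(w)=\pi(u)\pi(v)$.
\end{itemize}
\end{definition}

Fix such a law and an $L'$-type-definable subgroup $G_0\le G$, and put $H=\pi^{-1}(G_0)$. We first show that all $L$-definable sets close to $H$ can be enlarged, while staying close to $H$, to instances of a single formula.

\begin{lemma}\label{lem:uniform}
For every $L'$-definable $U\supseteq H$ there are an $L'$-definable $V\supseteq H$ and $\theta(u,z)\in L$ such that every $L$-definable $B\subseteq V$ satisfies $B\subseteq\theta(\U,c)\subseteq U$ for some $c$.
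\end{lemma}
\begin{proof}
The set $C=G_0\,\pi(P\setminus U)\,G_0$ is $L'$-type-definable and disjoint from $G_0$. Choose an $L'$-definable $W\supseteq H$ disjoint from $\pi^{-1}(C)$. By Lemma \ref{lem:honest} there is $\varphi(x,y)\in L$ such that, on every finite set, $W$ agrees with an instance of $\varphi$. By NIP, fix $k$ for which there are no $(x_s)$ and $b_1,\dots,b_k$ with
\begin{equation}\label{eq:ip}
\models\varphi(x_s,b_j)\iff j\notin s .
\end{equation}
Here and below $s$ ranges over the non-empty subsets of $\{1,\dots,k\}$.

Let $\Sigma(u_1,\dots,u_k;\bar x)$, with $\bar x=(x_s)$, be the partial $L$-type saying that $x_{\{i\}}=u_i\in P$ for all $i$, and that $m(x_{s\setminus\{i\}},u_i,x_s)$ whenever $|s|>1$ and $i=\max s$. It has a solution $\bar x$ for every $\bar u\in P^k$, and it implies $\pi(x_s)=\prod_{i\in s}\pi(u_i)$.

Suppose that $\Sigma(\bar u;\bar x)$ holds, $u_j\notin U$, and $u_i\in H$ for $i\ne j$. Then $\pi(x_s)\in G_0$ if $j\notin s$, and $\pi(x_s)\in C$ if $j\in s$. Thus $x_s\in W$ exactly when $j\notin s$. By compactness this implication remains true, for every $j$, when $\Sigma$ is replaced by some finite conjunction $\Sigma_0$ and $H$ by some $L'$-definable $V\supseteq H$. Shrinking $V$, we may also assume that $\Sigma_0(\bar u;\bar x)$ has a solution for every $\bar u\in V^k$. Let $\sigma_j(\bar u)$ be the $L$-formula with parameters
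\[\forall\bar x\,\Big(\Sigma_0(\bar u;\bar x)\to\exists y\,\Big(\bigwedge_{s\not\ni j}\varphi(x_s,y)\wedge\bigwedge_{s\ni j}\neg\varphi(x_s,y)\Big)\Big).\]
By the choice of $\varphi$ and the impossibility of \eqref{eq:ip}, we have:
\begin{enumerate}
\item[(a)] if $u_j\notin U$ and $u_i\in V$ for all $i\ne j$, then $\sigma_j(\bar u)$ holds;
\item[(b)] no $\bar u\in V^k$ satisfies all of $\sigma_1,\dots,\sigma_k$.
\end{enumerate}

For $L$-definable $B_1,\dots,B_{j-1}\subseteq V$ and $a_{j+1},\dots,a_k\in V$, let $D(B_{<j};a_{>j})$ be the set of all $u$ satisfying
\[\exists u_1\in B_1\cdots\exists u_{j-1}\in B_{j-1}\ \neg\sigma_j(u_1,\dots,u_{j-1},u,a_{j+1},\dots,a_k).\]
By (a) it is contained in $U$. For fixed $B_{<j}$ these sets are instances of one $L$-formula. So it suffices to find $j$ and $B_{<j}$ such that every $L$-definable subset of $V$ lies in some $D(B_{<j};a_{>j})$.

Suppose there are none. Then we can choose $L$-definable sets $B_1,\dots,B_k\subseteq V$, in this order, so that $B_j$ is contained in no $D(B_{<j};a_{>j})$. Next choose $a_k,\dots,a_1$, in this order, with $a_j\in B_j\setminus D(B_{<j};a_{>j})$. Since $a_i\in B_i$ for $i<j$, we get $\sigma_j(\bar a)$ for every $j$. This contradicts (b).
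\end{proof}

For $n\ge0$, an \emph{$n$-ary operation} is an $L$-type-definable relation $O\subseteq P^n\times P$. A set $B$ is \emph{closed} under $O$ if $O[B^n]\subseteq B$. For $n=0$ this means that $O\subseteq B$.

\begin{proposition}\label{prop:closure}
Suppose that $H$ is closed under operations $O_i$, $i<\omega$. Then some $L$-type-definable $H_0\subseteq H$ is closed under all $O_i$.
\end{proposition}
\begin{proof}
It suffices to find, for each $L'$-definable $U_0\supseteq H$, an $L$-type-definable subset of $U_0$ closed under all $O_i$. We can then intersect these subsets over a small family of sets $U_0$ with intersection $H$.

Let $n_i$ be the arity of $O_i$. Given $U_n\supseteq H$, take $V_n$ and $\theta_n$ from Lemma \ref{lem:uniform}. By compactness there are an $L'$-definable $U_{n+1}\supseteq H$ and $L$-definable $O_{i,n}\supseteq O_i$, for $i\le n$, such that $\Phi_n(U_{n+1})\subseteq V_n$, where
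\[\Phi_n(B)=B\cup\bigcup_{i\le n}O_{i,n}[B^{n_i}].\]
If $B\subseteq U_{n+1}$ is $L$-definable, then $\Phi_n(B)$ is an $L$-definable subset of $V_n$. It is therefore contained in some $\theta_n(\U,c)\subseteq U_n$. Consider the conditions
\[\Phi_n(\theta_{n+1}(\U,z_{n+1}))\subseteq\theta_n(\U,z_n)\subseteq U_n\qquad(n<\omega).\]
Each is an $L'$-formula in $z_n,z_{n+1}$. Any finitely many can be satisfied: start with $B=\emptyset$ at a large index and work downwards. By saturation some $(c_n)$ satisfies them all.

The sets $\theta_n(\U,c_n)$ decrease, and their intersection $B$ lies in $U_0$. For all $n\ge i$ we have $O_i[B^{n_i}]\subseteq\theta_n(\U,c_n)$. So $B$ is closed under $O_i$.
\end{proof}

We will also need the case of an actual group law. For definably amenable subgroups of definable groups, a related description by stabilizers is given in \cite[Section 3.5]{Che}.

\begin{corollary}\label{cor:subgroups}
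Let $K$ be hyperdefinable in $T$ and let $K_0\le K$ be $L'$-type-definable. Every small or $L$-type-definable $B\subseteq K_0$ lies in an $L$-type-definable subgroup of $K_0$. If $K_0$ is normal in $K$, this subgroup can be chosen normal in $K$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:honest}(2) we may assume that $B$ is $L$-type-definable. Write $K=P/F$ and apply Proposition \ref{prop:closure} with $G=K$ and $G_0=K_0$. As operations take the preimages of $B\cup\{1\}$, of multiplication and of inversion. In the normal case add the preimage of the conjugacy relation.
\end{proof}

\section{Externally interpretable fsg groups}\label{sec:main}

\subsection{Externally interpretable fsg groups are quotients of hyperdefinable ones}

\begin{theorem}\label{thm:main}
A group $G$ hyperdefinable in $T'$ is fsg if and only if there are a group $K$, hyperdefinable and fsg in $T$, and an $L'$-type-definable surjective homomorphism $h:K\to G$.
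\end{theorem}
\begin{proof}
The implication from right to left follows from Lemma \ref{lem:transfer}(2) and Corollary \ref{cor:quot}.

For the converse, write $G=X/E$, with quotient map $f:X\to G$. Let $\nu$ witness that $G$ is fsg, and let $X_0\subseteq X$ be a supporting set. We also write $\nu$ for its restriction to $L$. Put
\[\Gamma=\{(a,x,y)\in X^3:f(a)f(x)=f(y)\}.\]
For each $a\in X_0$ the fibre $\Gamma_a$ is balanced by Lemma \ref{lem:bal}(3), and so has a small balanced subset by Proposition \ref{prop:small}. Lemma \ref{lem:honest}(2) then gives an $L$-type-definable $\Gamma^0\subseteq\Gamma$ such that $\Gamma^0_a$ is balanced for all $a\in X_0$. Let
\[Y=\{a:\Gamma^0_a\text{ is balanced}\}.\]
By Lemma \ref{lem:bal}(4), applied in $T$, the set $Y$ is $L$-type-definable. We have $X_0\subseteq Y\subseteq X$, so $\nu(Y)=1$. Hence $R_a=\Gamma^0_a\cap Y^2$ is balanced for every $a\in Y$.

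Let $\Pi$ be the abstract group with generators $\hat a$, for $a\in Y$, and relations $\hat a\hat x=\hat y$, for $(a,x,y)\in\Gamma^0\cap Y^3$. Since $\Gamma^0\subseteq\Gamma$, the assignment $\hat a\mapsto f(a)$ extends to a homomorphism $\hat f:\Pi\to G$. Put $P=Y^2$, and define $\rho:P\to\Pi$ and $\pi=\hat f\circ\rho:P\to G$ by
\[\rho(a,b)=\hat a\hat b^{-1},\qquad\pi(a,b)=f(a)f(b)^{-1}.\]
The map $\pi$ is $L'$-type-definable. It is onto, because for each $g\in G$ the relation $f(y)=gf(x)$ is balanced and therefore meets $Y^2$.

For $u=(a,b)\in P$ put $\check u=(b,a)$ and
\[R_u=\{(x,y):\exists t\ ((t,x)\in R_b\wedge(t,y)\in R_a)\}.\]
These relations are $L$-type-definable uniformly in $u$, and balanced by Lemma \ref{lem:bal}(2). The defining relations of $\Pi$ give
\begin{equation}\label{eq:translate}
(x,y)\in R_u\ \Longrightarrow\ \hat y=\rho(u)\hat x .
\end{equation}
Define an $L$-type-definable $m\subseteq P^3$ by
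\[m(u,v,(y,x))\iff\exists z\ ((x,z)\in R_v\wedge(z,y)\in R_u).\]

\begin{claim}
If $m(u,v,w)$, then $\rho(w)=\rho(u)\rho(v)$. The triple $(P,m,\pi)$ is a multi-valued law for $G$, and $\rho$ is onto.
\end{claim}
\begin{proof}
The first assertion follows from \eqref{eq:translate}. The composition of $R_v$ and $R_u$ is balanced, hence non-empty, so $m(u,v,w)$ holds for some $w$. This proves the second assertion, and shows that $\rho(P)$ is closed under products. It is closed under inverses, since $\rho(\check u)=\rho(u)^{-1}$. It contains each generator, since $\hat a=\rho(y,x)$ for any $(x,y)\in R_a$.
\end{proof}

\begin{claim}\label{cla:kernel}
The relation $\rho(u)=\rho(u')$ on $P$ is a countable union of $L$-type-definable relations.
\end{claim}
\begin{proof}
Consider the data of an integer $n$, a set $J\subseteq\{1,\dots,n\}^3$ and indices $p,q,r,s\le n$ such that $t_pt_q^{-1}=t_rt_s^{-1}$ holds in the group
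\[\langle t_1,\dots,t_n\mid t_it_j=t_l\text{ for }(i,j,l)\in J\rangle.\]
There are countably many such data. To each we attach the following $L$-type-definable relation between $u$ and $u'$: there are $a_1,\dots,a_n\in Y$ such that $u=(a_p,a_q)$, $u'=(a_r,a_s)$, and $(a_i,a_j,a_l)\in\Gamma^0$ for all $(i,j,l)\in J$. Each of these relations implies $\rho(u)=\rho(u')$. Conversely, an equality in $\Pi$ follows from finitely many defining relations, so it arises in this way.
\end{proof}

The set $H=\pi^{-1}(1)$ is closed under the following countably many operations:
\begin{itemize}
\item the $0$-ary operation $\{(a,a):a\in Y\}$, the map $u\mapsto\check u$, and $m$;
\item the relation $\exists v,t\ (m(v,u,t)\wedge m(t,\check v,w))$ between $u$ and $w$;
\item the relations from Claim \ref{cla:kernel}.
\end{itemize}
By Proposition \ref{prop:closure}, some $L$-type-definable $H_0\subseteq H$ is closed under them. The first two items make $N=\rho(H_0)$ a normal subgroup of $\Pi$, and it is contained in $\ker\hat f$. The third gives $\rho^{-1}(N)=H_0$.

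Let $K=\Pi/N$. As $\rho$ is onto, we can identify $K$ with $P/F$, where
\[F(u,v)\iff\rho(u)^{-1}\rho(v)\in N\iff\exists w\in H_0\ m(\check u,v,w).\]
Multiplication is given by $\exists w'\,(m(u,v,w')\wedge F(w',w))$. So $K$ is hyperdefinable in $T$, and $\pi$ induces an $L'$-type-definable surjective homomorphism $h:K\to G$.

It remains to see that $K$ is fsg. Fix $x_0\in Y$, and let $\nu_P$ be the pushforward of $\nu$ under $x\mapsto(x,x_0)$. It is generically stable and $\nu_P(P)=1$. For $u\in P$ the relation
\[\{((x,x_0),(y,x_0)):(x,y)\in R_u\}\]
is balanced for $\nu_P$. By \eqref{eq:translate} it is contained in the preimage of the graph of left translation by $[u]$. So $\nu_P$ is $K$-invariant by Lemma \ref{lem:bal}(3).
\end{proof}

\subsection{Uniqueness}
We call a map $h:K\to G$ as in Theorem \ref{thm:main} a \emph{cover} of $G$.

\begin{lemma}\label{lem:fibre}
Let $K_1,K_2$ be hyperdefinable in $T$, and let $h_i:K_i\to G$ be $L'$-type-definable homomorphisms. Suppose that $K_1$ is fsg and $h_2$ is onto. Then
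\[K_1\times_GK_2=\{(k_1,k_2):h_1(k_1)=h_2(k_2)\}\]
has an $L$-type-definable subgroup which projects onto $K_1$.
\end{lemma}
\begin{proof}
Take a supporting set for an invariant measure on $K_1$, and lift the class of each of its elements to $K_1\times_GK_2$. By Corollary \ref{cor:subgroups} these lifts lie in an $L$-type-definable subgroup of $K_1\times_GK_2$. Its projection to $K_1$ is a type-definable subgroup of measure $1$. That subgroup meets each of its left cosets, so it is $K_1$.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $h_1:K_1\to G$ and $h_2:K_2\to G$ be covers. Let $\mathcal N_i$ be the family of $L$-type-definable normal subgroups of $K_i$ contained in $\ker h_i$.
\begin{enumerate}
\item The family $\mathcal N_1$ is directed, with union $\ker h_1$. So $G$ is the direct limit of the covers $K_1/N$, $N\in\mathcal N_1$.
\item For some $N_i\in\mathcal N_i$ there is an $L$-type-definable isomorphism $K_1/N_1\to K_2/N_2$ commuting with the maps to $G$.
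\item The group $G$ is $L'$-type-definably isomorphic to a group hyperdefinable in $T$ if and only if $\ker h_1$ is $L$-type-definable.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) This follows from Corollaries \ref{cor:subgroups} and \ref{cor:quot}.

(2) Apply Lemma \ref{lem:fibre} in both directions, and Corollary \ref{cor:subgroups} to the union of the two subgroups. We get an $L$-type-definable $C\le K_1\times_GK_2$ projecting onto both factors. Put $N_1=\{k:(k,1)\in C\}$ and $N_2=\{k:(1,k)\in C\}$. By Goursat's lemma these are normal, and $C$ induces the required isomorphism.

(3) An isomorphism onto $G$ from a group hyperdefinable in $T$ is a cover, by Corollary \ref{cor:quot} and Lemma \ref{lem:transfer}(2). Taking it as $h_2$ in (2) gives $N_2=1$ and $\ker h_1=N_1$. The converse is clear.
\end{proof}

\subsection{Groups in the home sorts}

\begin{theorem}\label{thm:real}
Let $G$ be an $L'(M)$-type-definable fsg group whose elements are finite real tuples. Then some $L'(M)$-definable map restricts to an isomorphism from $G$ onto an $L(M)$-type-definable fsg group $G_1$ of finite real tuples. If $G$ is definable, then $G_1$ is $L(M)$-definable.
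\end{theorem}
\begin{proof}
Run the proof of Theorem \ref{thm:main} with $X=G$ and $f$ the identity, and keep its notation. Now $H$ consists of the pairs $(a,a)$, so $h$ is an isomorphism.

\begin{claim}
There is an $L$-definable $Z\supseteq Y$ such that $\{(u,z)\in P\times Z:\pi(u)=z\}$ is $L$-type-definable.
\end{claim}
\begin{proof}
By compactness there is an $L'$-definable $\Gamma'\supseteq\Gamma$ in which any two coordinates determine the third. Choose an $L$-definable $\gamma$ with $\Gamma^0\subseteq\gamma\subseteq\Gamma'$. The set of $z$ with $\nu(\exists y\,\gamma(z,x,y))=0$ is $L$-type-definable. It is disjoint from $Y$, since the domain of a balanced type-definable relation has measure $1$. Let $Z\supseteq Y$ be $L$-definable and disjoint from it. We show that for $u\in P$ and $z\in Z$,
\[\pi(u)=z\iff\exists(x,y)\in R_u\ \gamma(z,x,y).\]
If $(x,y)\in R_u$ then $(\pi(u),x,y)\in\Gamma$, so the right side implies the left by the choice of $\Gamma'$. Conversely, suppose $\pi(u)=z$. The domain of $R_u$ has measure $1$, so there are $x,y,y'$ with $(x,y)\in R_u$ and $\gamma(z,x,y')$. Again by the choice of $\Gamma'$, we have $y=y'$.
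\end{proof}

In particular $\pi^{-1}(Z)$ is $L$-type-definable. Its complement in $P$ is $L'$-type-definable, so by compactness $\pi^{-1}(Z)$ is the intersection of $P$ with an $L$-definable set.

For each $g\in G$ the relatively definable set $\{x\in G:gx\in Z\}$ has measure $1$, so it meets $X_0$. By compactness there are $x_1,\dots,x_n\in X_0$ such that every $g\in G$ has $gx_i\in Z$ for some $i$. Put $e(g)=(gx_i,x_i)$ for the least such $i$. Then $e$ is injective and $L'$-type-definable. By the claim and the preceding paragraph, $e\circ h$ is $L$-type-definable. Hence so is the map
\[d:(e(a),e(b))\mapsto e(ab^{-1}).\]

The tuples are finite, so $e$ extends to an $L'$-definable function and $d$ to an $L$-definable one. We know that $e$ is injective on $G$, and that $d(e(y),e(x))=e(a)$ for $(a,x,y)\in\Gamma$. By compactness both statements remain true for some $L'(M)$-definable supersets of $G$ and $\Gamma$. Since $M^+\prec\U$, we can now choose the parameters of $e$ and $d$ in $M$.

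With this choice, $G_1=e(G)$ is an $L'(M)$-type-definable fsg group in which division is given by the $L(M)$-definable function $d$. Multiplication is given by $d(a,d(d(b,b),b))$. By Lemma \ref{lem:honest}(2) there is an $L$-type-definable $Y_1\subseteq G_1$ of measure $1$ for an invariant measure on $G_1$. Every left translate of $Y_1$ meets $Y_1$. So $G_1=d(Y_1\times Y_1)$ is $L$-type-definable.

We bring the parameters down to $M$ as in the proof of \cite[Theorem 3.10]{Che}. Let $U\supseteq G_1$ be $L'(M)$-definable. Compactness gives an $L'(M)$-definable $U'\supseteq G_1$, a formula $\psi\in L$ and $c$ such that $U'\subseteq\psi(\U,c)\subseteq U$. We can take $c$ in $M$. Thus $G_1$ is $L(M)$-type-definable, and it is fsg in $T$ by Lemma \ref{lem:transfer}(2). If $G$ is definable, take $U=G_1$.
\end{proof}

\section{Two examples}\label{sec:examples}

In this section $M^+=M^{\Sh}$.

\subsection{An externally interpretable fsg group which is not hyperdefinable}

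\begin{theorem}\label{thm:padic}
Let $M\equiv\mathbb Q_p$ be $\aleph_0$-saturated. There is an fsg group $G$ interpretable in $M^{\Sh}$ with the following property. Let $\kappa$ be uncountable, let $N$ be any $\kappa$-saturated structure, and let $K$ be a hyperdefinable group of $N$ given by fewer than $\kappa$ formulas and variables. Then $G(M)$ and $K(N)$ are not isomorphic as abstract groups.
\end{theorem}
\begin{proof}
Let $\cO$ be the valuation ring of $M$. Choose a non-zero $s\in\cO$ whose valuation exceeds every integer, and put
\[\mathfrak a=s^2\cO[1/p]=\{x\in M:v(x)\ge2v(s)-n\text{ for some }n\in\mathbb N\}.\]
This is an ideal of $\cO$ contained in $s\cO$. It is given by a cut in the value group, so it is externally definable. Let $R=\cO/\mathfrak a$, and let $G(M)$ be the group of maps $x\mapsto ax+b$ with $a\in R^\times$ and $b\in R$. It is interpretable in $M^{\Sh}$, as a quotient of $\cO\rtimes\cO^\times$. The latter group is definably compact, hence fsg in $T$ (\cite[Corollary 2.3]{OP}, \cite[Theorem 1.2]{Joh}). So $G$ is fsg by Theorem \ref{thm:main}.

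Let $\tau(x)=x+1$ and $\sigma(x)=(1+s)x$. The centralizer $C(\tau)$ in $G(M)$ is the group of translations, which we identify with $(R,+)$. For $b\in R$, the commutator $\sigma b\sigma^{-1}b^{-1}$ is translation by $sb$. Therefore
\begin{align*}
A&:=C(\tau)\cap C(\sigma)=s\cO[1/p]/\mathfrak a,\\
B&:=\{\sigma b\sigma^{-1}b^{-1}:b\in C(\tau)\}=s\cO/\mathfrak a.
\end{align*}
So $B\le A$, and $A/B\cong\cO[1/p]/\cO$ is countably infinite, since $p^{-n}\cO/\cO$ has order $p^n$.

Suppose that $G(M)\cong K(N)$. By their definitions, $A$ and $B$ correspond to type-definable subgroups of $K(N)$. Thus $A/B$ is a countably infinite hyperdefinable group of $N$. Every type over its parameters and a set of representatives for its elements is realized in $N$, so it gains no elements in elementary extensions. It is therefore bounded, and the logic topology makes it a compact Hausdorff space on which translations are homeomorphisms \cite{LP}. By Baire's theorem it has an isolated point. So it is discrete, hence finite, a contradiction.
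\end{proof}

\begin{remark}
The ideal $\mathfrak a$ is not definable in $M$, since its non-zero elements have no least valuation. By compactness and $M^{\Sh}\prec\U$, its extension to $\U$ is not $L$-type-definable. So by Corollary \ref{cor:unique}(3), $G$ is not type-definably isomorphic in $\U$ to a group hyperdefinable in $T$ either.
\end{remark}

\subsection{An externally interpretable fsg group with no cover over $M$}
We use a vector space with a chain of subspaces whose quotients carry unrelated orderings. The language has a sort $V$ for a $\mathbb Q$-vector space, a linearly ordered sort $I$ with constants $i_n$ ($n<\omega$) and $\infty$, a map $v:V\to I$, and binary relations $\le_n$ on $V$. Let $T_0$ say:
\begin{itemize}
\item $i_0<i_1<\dots<\infty$, and $i_0$ and $\infty$ are the endpoints of $I$;
\item $v(x)=i_0$ exactly when $x=0$, $v(qx)=v(x)$ for $q\in\mathbb Q^\times$, and $v(x+y)\le\max(v(x),v(y))$; thus each $V_r=\{x:v(x)\le r\}$ is a subspace;
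\item $\le_n$ is the pullback of a linear order making $V/V_{i_n}$ an ordered vector space.
\end{itemize}
Let $T$ be $T_0$ together with density of $I$ and the following scheme. An open interval is allowed to be unbounded on either side, and its left endpoint must be strictly below its right endpoint.
\begin{enumerate}
\item[$(*)$] Let $r>i_n$, let $A\subseteq V$ be finite, and let $J_m$ be an open $\le_m$-interval for each $m\le n$. Then some $x\in J_0\cap\dots\cap J_n$ satisfies $v(x-a)=\max(r,v(a))$ for all $a\in A$.
\end{enumerate}

\begin{lemma}\label{lem:qe}
The theory $T$ is consistent and complete, eliminates quantifiers, and is NIP. If $i_n<r<\infty$ for all $n$, then $V/V_r$ is fsg in $T$.
\end{lemma}
\begin{proof}
Given a model of $T_0$ and an instance of $(*)$, adjoin a new basis vector $x$ and set $v(qx+a)=\max(r,v(a))$ for $q\ne0$. If $i_m\ge r$, the quotient $V/V_{i_m}$ is unchanged. If $i_m<r$, it gains one dimension, and its order extends with $x$ in any prescribed open interval. Points can also be added freely to the interior of $I$. A union of a chain of such extensions is a model of $T$.

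For quantifier elimination, consider an embedding of a substructure of a model into a sufficiently saturated model. By density it extends to the whole sort $I$. Let $A$ be the subspace on which it is defined, and let $x\notin A$. To extend it to $A+\mathbb Qx$ we must realize the values $v(x-a)$ and the $\le_m$-comparisons of $x$ with $a$, for $a\in A$. By saturation it suffices to treat finitely many $m$ and a finite non-empty $A_0\subseteq A$.

After translating, we may assume that $0\in A_0$ and that $r=v(x)\le v(x-a)$ for all $a\in A_0$. Then $r>i_0$, and $v(x-a)=\max(r,v(a))$ on $A_0$. If $i_m\ge r$, the $\le_m$-comparisons follow from $v(x)=r$, which makes $x$ equivalent to $0$. If $i_m<r$, they say that $x$ lies in an open interval. So $(*)$ provides a solution. This proves quantifier elimination. Completeness follows, since the constants generate the same substructure in every model.

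Note that $v(x-a)<v(x-b)$ is equivalent to $v(x-a)<v(a-b)$. So each atomic formula in one variable defines, uniformly, a Boolean combination of balls for $v$ and half-lines for one of the orders. Any two balls are nested or disjoint. Hence these formulas are NIP, and so is $T$.

Finally, say that $x$ is \emph{far} from $A$ if $v(x-a)=\infty$ for all $a\in A$. Let $x,x'$ be far from a small subspace $A$. By $(*)$ and saturation there is $u\in V_r$ such that $x+u$ and $x'$ have the same $\le_n$-cut over $A$ for every $n$. By quantifier elimination they have the same type over $A\cup I$. So being far from every vector determines a complete global type $p$ of $V/V_r$, which is translation-invariant.

By compactness, each formula of $p$ holds of all vectors far from some finite set. By $(*)$, every model contains infinitely many pairwise far vectors, and all but finitely many of them are far from a given finite set. So $p$ is finitely satisfiable in any small model containing $r$, and $V/V_r$ is fsg.
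\end{proof}

\begin{theorem}\label{thm:params}
Let $M\models T$ be $\aleph_0$-saturated. There is an infinite fsg group $G$ interpretable in $M^{\Sh}$ with the following property. If $K$ is an fsg group hyperdefinable in $T$ over $M$, then every $L'(M)$-type-definable homomorphism $h:K\to G$ is trivial.
\end{theorem}
\begin{proof}
Let $C(M)$ be the initial segment of $I(M)$ generated by the $i_n$. It is externally definable, and by saturation it has no supremum in $M$. Let $C$ be its extension to $\U$, and put $H=v^{-1}(C)$ and $G=V/H$. Since $\infty\notin C$, the group $G$ is a non-zero $\mathbb Q$-vector space. By compactness some $r\in C$ lies above all $i_n$. Then $G$ is a quotient of $V/V_r$, so it is fsg by Lemma \ref{lem:qe} and Theorem \ref{thm:main}.

Let $K=Y/F$ and $h$ be as in the statement, and put
\[S=\{(y,w)\in Y\times V:h([y])=w+H\}.\]
Since $H$ is definable, both $S$ and its complement in $Y\times V$ are $L'(M)$-type-definable. So $S=S'\cap(Y\times V)$ for some $L'(M)$-definable $S'$. By Lemma \ref{lem:fibre}, applied to $h$ and the quotient map $V\to G$, some $L$-type-definable subset of $S$ projects onto $Y$. By compactness there is an $L$-formula $\theta(y,w,c)$ which implies $S'$ and whose projection contains an $L(M)$-definable superset of $Y$. These conditions on $c$ are first-order over $M$, so we may take $c$ in $M$.

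Let $D$ be the set of all $w_1+w_2-w_3$ for which there are $y_1,y_2,y_3\in Y$ with $[y_1][y_2]=[y_3]$ and $\theta(y_j,w_j,c)$ for $j=1,2,3$. It is an $L(M)$-type-definable subset of $H$. By compactness $v(D)$ lies in an $L(M)$-definable subset of $C$. By quantifier elimination that subset is a finite union of points and intervals, so it has a supremum in $M$. As $C(M)$ has no supremum, it follows that $D\subseteq V_{i_n}$ for some $n$.

Taking all $y_j$ to represent the identity shows that every $\theta$-lift of such a representative lies in $V_{i_n}$. Taking only $y_2$ to represent the identity then shows that the $\theta$-lifts of any one element of $K$ are congruent modulo $V_{i_n}$. So $\theta$ induces a type-definable homomorphism $K\to V/V_{i_n}$ lifting $h$. By Corollary \ref{cor:quot}, its image $Q$ is an fsg type-definable subgroup of the ordered group $V/V_{i_n}$.

Suppose that $Q\ne0$. By saturation there is a positive $a\in Q$ such that the interval $(-a,a)$ contains a supporting set for an invariant measure on $Q$. This interval has measure $1$ and is disjoint from its translate by $2a$, a contradiction. So $Q=0$ and $h$ is trivial.
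\end{proof}

In this example $G$ is still a quotient of the $M$-definable group $V$, which is not fsg. We do not know whether something of this kind always holds.

\begin{question}
Is every fsg group interpretable in $M^{\Sh}$ a quotient of a group, not necessarily fsg, which is hyperdefinable in $T$ over $M$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} J. T. Baldwin and J. Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A 21 (1976), 267--276.

\bibitem{Che} A. Chernikov, \emph{Externally definable fsg groups in NIP theories}, arXiv:2506.23265, 2025.

\bibitem{CPS} A. Chernikov, A. Pillay and P. Simon, \emph{External definability and groups in NIP theories}, J. London Math. Soc. 90 (2014), 213--240.

\bibitem{CS} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013), 409--425.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{Groups, measures, and the NIP}, J. Amer. Math. Soc. 21 (2008), 563--596.

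\bibitem{HPS} E. Hrushovski, A. Pillay and P. Simon, \emph{Generically stable and smooth measures in NIP theories}, Trans. Amer. Math. Soc. 365 (2013), 2341--2366.

\bibitem{HR} E. Hrushovski and S. Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. 25 (2019), article 47.

\bibitem{Joh} W. Johnson, \emph{A note on fsg groups in $p$-adically closed fields}, arXiv:2108.06092.

\bibitem{LP} D. Lascar and A. Pillay, \emph{Hyperimaginaries and automorphism groups}, J. Symbolic Logic 66 (2001), 127--143.

\bibitem{LV} A. Leitner and F. Vigolo, \emph{An invitation to coarse groups}, arXiv:2203.08591.

\bibitem{OG} R. O'Gorman, \emph{Group chunks in model theory and algebraic geometry}, arXiv:2607.20824, 2026.

\bibitem{OP} A. Onshuus and A. Pillay, \emph{Definable groups and compact $p$-adic Lie groups}, J. London Math. Soc. 78 (2008), 233--247.

\bibitem{She} S. Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. 173 (2009), 1--60.

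\bibitem{Sim} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Str} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965), 423--439.

\bibitem{Wal} E. Walsberg, \emph{An NIP structure which does not interpret an infinite group but whose Shelah expansion interprets an infinite field}, arXiv:1910.13504.

\end{thebibliography}

\end{document}
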